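\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{reduction}{Reduction}

\newcommand{\Os}{O^\star}
\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Fail}{\texttt{\textup{Fail}}}
\newcommand{\Trial}{\texttt{\textup{Trial}}}
\newcommand{\Sparse}{\texttt{\textup{Sparse}}}

\begin{document}

\title{Feedback Vertex Set in $\Os(2.6^k)$ Time by Counting Even Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Feedback Vertex Set problem asks for at most $k$ vertices whose removal makes a given undirected graph acyclic. Li and Nederlof (SODA'20) solved it in randomized $\Os(2.69998^k)$ time, and in $\Os(2.6252^k)$ time if the matrix multiplication exponent is $2$.

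We give a short, self-contained proof of the bound $\Os(2.6^k)$, which implies both statements and uses no matrix multiplication. Random sampling reduces the problem to graphs with few edges. On these we count even subgraphs, one edge at a time, in a suitably shuffled order. The saving comes from one observation: a vertex with only one edge behind it, or only one edge ahead of it, needs two states instead of three.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} (FVS) of an undirected graph $G$ is a set $F$ of vertices such that $G-F$ is a forest. The FVS problem is to find one of size at most a given $k$, if it exists. It is a standard benchmark of parameterized complexity, where the goal is a running time $\Os(c^k)$ with $c$ small.\footnote{$\Os$ hides factors polynomial in the input size.} This paper looks for a short argument that takes $c$ well below $3$.

\paragraph{Earlier algorithms for FVS.}
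Becker, Bar-Yehuda and Geiger~\cite{BBG} obtained $c=4$ by sampling vertices according to their degrees. Iterative compression~\cite{RSV}, brought to FVS in~\cite{DFLRS,GGHNW}, lets an algorithm assume that it already knows a FVS of size $k+1$. Cygan et al.~\cite{CNPPRW} combined it with their Cut\&Count technique to reach $c=3$. Li and Nederlof~\cite{LN} then proved that $c=2.69998$ is achievable, and that $c=2.6252$ is achievable if the matrix multiplication exponent $\omega$ equals $2$. Their proof reduces FVS to a variant with a bound on the total degree of the solution, builds a separation of the graph into seven parts, and evaluates Cut\&Count across it with fast matrix multiplication. All these bounds are randomized; deterministically, Iwata and Kobayashi~\cite{IK} achieve $c=3.460$.

A different line of work starts from the recently reported subexponential algorithms for satisfiability and Boolean tensor contraction. Taking the contraction bound as a hypothesis, Wu and Wang~\cite{WW} count feedback vertex sets in $2^{o(n)}$ time. Kundu et al.~\cite{KPSXZ} announce a randomized $\Os(2^{o(k)})$ algorithm for FVS, to be given in a companion paper. That bound would be asymptotically better than any fixed $c>1$. Our aim is an elementary proof, and we use nothing from this line of work.

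\paragraph{Our contributions.}
We prove the main theorem of Li and Nederlof in a stronger form that does not depend on $\omega$.

\begin{theorem}\label{thm:main}
FVS has a randomized $\Os(2.6^k)$ time algorithm with one-sided error.
\end{theorem}

Monotone local search~\cite{FGLS} turns an $\Os(c^k)$ algorithm for FVS into a randomized $\Os((2-1/c)^n)$ algorithm, so the bound $\Os(1.6297^n)$ of~\cite{LN} also improves.

\begin{corollary}
FVS on $n$-vertex graphs has a randomized $\Os(1.6154^n)$ time algorithm.
\end{corollary}

A short supplement recovers the polynomial-space bound $\Os(2.8446^k)$ of~\cite{LN} as well.

\begin{theorem}\label{thm:space}
FVS has a randomized $\Os(2.84^k)$ time algorithm with one-sided error that uses polynomial space.
\end{theorem}

\paragraph{Our Techniques.}
Let $\mu(G)$ be the least number of edges whose removal makes $G$ a forest. As long as $\mu(G)\ge 13k/3$, we can sample a vertex of a solution with probability $1/2.6$. The work lies in the remaining, sparse case.

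A graph is a forest exactly when it has an odd number of even subgraphs. We count even subgraphs by scanning the edges and remembering, for each vertex, whether its degree so far is zero, odd, or positive and even. If at most one edge of the vertex has been scanned, the third state cannot occur. If at most one edge remains, parity is all we need. This suggests the following measure, in which $\deg_S(v)$ is the number of edges of $S$ at $v$.

\begin{definition}[Width]\label{def:width}
For a loopless graph $G=(V,E)$ and $S\subseteq E$, let
\[
s_v(S):=\min\{\deg_S(v),\ \deg_{E\setminus S}(v),\ 2\},
\qquad
\cost(S):=\sum_{v\in V}\ln(1+s_v(S)).
\]
The \emph{width} of an order of $E$ is the largest cost of a prefix.
\end{definition}

An order of width $W$ lets us solve FVS in $\Os(\exp(W))$ time. To find a good order, we cut the edge set into small blocks along a spanning forest and shuffle the blocks.

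\begin{lemma}\label{lem:order}
Given a loopless graph $G$ with $m$ edges and a FVS $X$ of $G$, we can compute in polynomial time a random order of the edges that, with probability at least $1/2$, has width at most
\[
0.64\,|X|+0.0725\,\mu(G)+O(m^{3/4}).
\]
\end{lemma}

Iterative compression supplies $X$ with $|X|\le k+1$, and $0.64+0.0725\cdot\frac{13}{3}<\ln 2.6$. This gives Theorem~\ref{thm:main}.

Several ingredients are borrowed. The two sampling distributions and the coin flip in Section~\ref{sec:sample} are from Li and Nederlof~\cite{LN}, as is the idea of cutting a forest into small pieces and placing them at random. Three states per vertex go back to Cut\&Count~\cite{CNPPRW}, and Bojikian and Kratsch~\cite{BK} showed that three states suffice to count feedback vertex sets modulo $2$. Bojikian, Chekan, Hegerfeld and Kratsch~\cite{BCHK} showed that two states per cut edge suffice, in their algorithm parameterized by cutwidth. Gaspers~\cite{Gas} uses Gaussian sweeps to decompose sparse graphs, and obtains bounds in terms of $n$ for FVS at bounded degree.

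What we add is a dynamic program that takes the cheaper of the vertex and edge descriptions separately at every vertex, together with Lemma~\ref{lem:order}. These replace the three-way separations and the matrix multiplication of~\cite{LN}. Since Lemma~\ref{lem:order} holds for an arbitrary FVS $X$, the bounded-total-degree variant is not needed either.

\paragraph{Paper Organization.}
Section~\ref{sec:prel} lists the textbook facts we use. Section~\ref{sec:order} proves Lemma~\ref{lem:order}, and Section~\ref{sec:sample} reduces FVS to sparse graphs. Section~\ref{sec:alg} derives Theorem~\ref{thm:main}, using the dynamic program of Section~\ref{sec:count}. Section~\ref{sec:space} proves Theorem~\ref{thm:space} and is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

A graph $G=(V,E)$ has $n$ vertices and $m$ edges. We allow loops and parallel edges, which form cycles of length one and two. The number $\mu=\mu(G)$ equals the number of edges outside any maximal spanning forest. Thus $\mu\ge m-n$, and $\mu$ does not grow when we pass to a subgraph. A set $H\subseteq E$ is \emph{even} if $\deg_H(v)$ is even for all $v$. The even sets form the cycle space of $G$, so there are exactly $2^{\mu}$ of them~\cite[Section~1.9]{Diestel}.

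\paragraph{Randomized Algorithms.}
A \emph{solution} of $(G,k)$ is a FVS of size at most $k$. An algorithm \emph{solves} $(G,k)$ if it finds a solution with probability at least $1/2$ whenever there is one. Every output is verified, so errors are one-sided and can be reduced by repetition. We use two standard inequalities.
\begin{itemize}
\item \emph{Schwartz--Zippel}~\cite{Schwartz,Zippel}. A nonzero polynomial of degree at most $d$ over a finite field $K$ vanishes at a uniformly random point with probability at most $d/|K|$.
\item \emph{McDiarmid}~\cite{McD}. Let $f$ be a function of independent random variables, and suppose that changing the $i$th variable changes $f$ by at most $c_i$. For $\lambda>0$, each of the events $f\ge\E f+\lambda$ and $f\le \E f-\lambda$ has probability at most $\exp(-2\lambda^2/\sum_i c_i^2)$.
\end{itemize}

\paragraph{Reduction Rules.}
The following preprocessing is standard~\cite[Section~3.3]{book}.

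\begin{reduction}\label{red:basic}
Repeat while possible. If a vertex has a loop, put it in the solution, delete it, and decrease $k$ by one. Delete any vertex of degree at most $1$. Replace a loopless vertex of degree $2$, with edges to $u$ and $w$, by an edge $uw$ (a loop if $u=w$).
\end{reduction}

This takes polynomial time and gives an equivalent instance. Any solution of the new instance, together with the vertices already taken, is a solution of the old one. The new graph is \emph{reduced}: it has no loops, and every vertex has degree at least $3$.

\section{Edge Orders and Blocks}\label{sec:order}

We prove Lemma~\ref{lem:order} in three steps. We first partition the edges into small blocks, then bound the expected cost of a random union of blocks, and finally pass to all prefixes of a random order. Throughout, $G$ is loopless and $m\ge1$.

\begin{lemma}[Blocks]\label{lem:blocks}
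Given a FVS $X$ of $G$ and an integer $b\ge1$, we can compute in polynomial time
\begin{itemize}
\item a partition of $E$ into \emph{blocks} of at most $b$ edges each,
\item a set $Z$ of at most $m/b$ vertices, and
\item integers $a_v\ge0$ with $\sum_v a_v=\mu$ and $a_v=0$ for $v\notin X$,
\end{itemize}
such that for every $v\notin Z$, all but at most $a_v$ of the edges at $v$ lie in one block.
\end{lemma}

\begin{proof}
Extend the forest $G-X$ to a maximal spanning forest of $G$. Each of the $\mu$ remaining edges has an end in $X$. Choose one such end and detach the edge from it, letting the edge end in a new leaf instead. Let $a_v$ be the number of edges detached from $v$. The result is a forest $T$ with edge set $E$. Root each of its trees at a vertex of $G$.

While some vertex of $T$ has at least $b$ edges below it, take a deepest such vertex $z$ and add it to $Z$. For each child $u$ of $z$, form a block from the edge $zu$ and the fewer than $b$ edges below $u$. Then delete everything below $z$. When this stops, every remaining tree has fewer than $b$ edges, and these edges, if any, form a block.

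Each round deletes at least $b$ edges, so $|Z|\le m/b$. If $v\notin Z$, all edges at $v$ in $T$ land in the same block, and $v$ has only $a_v$ further edges in $G$.
\end{proof}

For $t\in[0,1]$, a \emph{$t$-sample} is the union of a random set of blocks in which each block is included independently with probability $t$.

\begin{lemma}[Cost of One Vertex]\label{lem:vertex}
Fix any partition of $E$ into blocks, and suppose that all but at most $a$ of the edges at $v$ lie in one block. Then every $t$-sample $S$ satisfies
$\E\ln(1+s_v(S))\le 0.64+0.0725\,a$.
\end{lemma}

\begin{proof}
We first reduce to fair coins. Since $s_v(S)=s_v(E\setminus S)$, we may assume $t\le1/2$. Generate $S$ by declaring each block \emph{idle} with probability $1-2t$, and letting each non-idle block join $S$ on a fair coin. Condition on the set of idle blocks and merge them into a single block, which preserves the hypothesis on $v$. Letting the merged block toss a fair coin as well does not change the distribution of $s_v(S)$: given that it joins $S$, the complement $E\setminus S$ has the distribution that $S$ had before. So it suffices to treat $t=1/2$.

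Let $B$ be a block containing all but at most $a$ of the edges at $v$. Among the other blocks, say that $p$ contain exactly one edge at $v$ and $r$ contain at least two. Then $j:=p+2r\le a$. Let $Y$ count the edges at $v$ in blocks whose coin differs from that of $B$. We have $s_v(S)\le\min\{Y,2\}$, $\Pr[Y=0]=2^{-p-r}$ and $\Pr[Y=1]=p\,2^{-p-r}$. Hence
\[
\E\ln(1+s_v(S))
\ \le\ \ln3-\frac{\ln3+p\ln\frac32}{2^{p+r}}
\ \le\ \ln3-\frac{\ln3+j\ln\frac32}{2^{j}}\ =:\ g(j).
\]
The second inequality holds because $2^r(\ln3+p\ln\frac32)\ge(1+r)\ln3+p\ln\frac32$ and $\ln3\ge2\ln\frac32$.

It remains to check that $g(j)\le0.64+0.0725j$. For $j\ge7$ the right side exceeds $\ln 3$. The other cases are as follows.
\[
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\\hline
g(j)\text{, rounded up}&0&0.347&0.622&0.810&0.929&1.001&1.044\\
0.64+0.0725j&0.64&0.7125&0.785&0.8575&0.93&1.0025&1.075
\end{array}
\]
\end{proof}

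\begin{proof}[Proof of Lemma~\ref{lem:order}]
Apply Lemma~\ref{lem:blocks} with $b=\lceil m^{1/3}\rceil$. List the blocks in uniformly random order, with the edges inside each block in any order.

Consider first a $t$-sample $S$. A vertex outside $X\cup Z$ has all its edges in one block and contributes nothing to $\cost(S)$. A vertex of $Z$ contributes at most $\ln3$. Applying Lemma~\ref{lem:vertex} to the vertices of $X\setminus Z$ gives
\[
\E\cost(S)\le M:=0.64\,|X|+0.0725\,\mu+|Z|\ln3 .
\]
Moving one edge into or out of $S$ changes the cost by at most $2\ln2<2$. So the choice for a block $B$ affects the cost by at most $2|B|$, and $\sum_B(2|B|)^2\le4bm$. With $\lambda:=\sqrt{2bm\ln(2m)}$, McDiarmid's inequality yields
\begin{equation}\label{eq:tail}
\Pr[\cost(S)\ge M+\lambda]\le\frac1{2m}\qquad\text{for every }t.
\end{equation}

Now view the random order as sorting the blocks by independent uniform times in $[0,1]$. Fix a block $B$ and condition on its time being $t$. Let $S$ consist of the blocks before $B$, together with $B$ itself with independent probability $t$. Then $S$ is a $t$-sample, and every prefix whose last edge lies in $B$ differs from $S$ only inside $B$. By~\eqref{eq:tail}, all these prefixes cost at most $M+\lambda+2b$, except with probability $1/(2m)$. A union bound over the at most $m$ blocks shows that the width is at most $M+\lambda+2b$ with probability at least $1/2$. Finally, $|Z|$, $\lambda$ and $b$ are all $O(m^{3/4})$.
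\end{proof}

\section{Probabilistic Reduction}\label{sec:sample}

Fix a rational $c\in(2,3]$. Call an instance $(G,k)$ \emph{sparse} if $G$ is reduced and $\mu(G)<ck/(c-2)$. We show that only sparse instances matter. The rule below is that of Li and Nederlof~\cite{LN}, analyzed here in terms of $\mu$.

\begin{reduction}[Probabilistic]\label{red:sample}
If $n\le ck$, choose a vertex $v$ uniformly at random. Otherwise choose $v$ with probability proportional to the weight $\deg(v)-3$, and fail if all weights are zero. Put $v$ in the solution, delete it, and decrease $k$ by one.
\end{reduction}

\begin{lemma}\label{lem:sample}
Let $G$ be reduced, let $k\ge1$, and suppose that $\mu\ge ck/(c-2)$. If $F$ is a FVS of size exactly $k$, then Reduction~\ref{red:sample} chooses a vertex of $F$ with probability at least $1/c$.
\end{lemma}

\begin{proof}
This is clear if $n\le ck$, so let $n>ck$. Deleting $\deg(v)-1$ edges at each $v\in F$ destroys every cycle, so $\mu\le\sum_{v\in F}(\deg(v)-1)$. Hence $F$ has weight at least $\mu-2k>0$. The total weight is
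\[
2m-3n\ \le\ 2\mu-n\ <\ 2\mu-ck\ \le\ c(\mu-2k),
\]
where the last step is the hypothesis $(c-2)\mu\ge ck$.
\end{proof}

\begin{lemma}\label{lem:tosparse}
If an algorithm \Sparse{} solves sparse instances in $\Os(c^k)$ time, then all instances can be solved in $\Os(c^k)$ time, with only polynomial additional space.
\end{lemma}

\begin{algorithm}[H]
\caption{$\Trial(G,k)$}
\small
\textbf{Input}: Graph $G$ and integer $k$.\\
\textbf{Output}: A FVS of size at most $k$, or \Fail. (A union with \Fail{} is \Fail.)
\begin{algorithmic}[1]
\State Apply Reduction~\ref{red:basic}, updating $(G,k)$; let $F_0$ be the set of vertices it takes
\State \textbf{if} $|V(G)|\le k$ \textbf{then return} $F_0\cup V(G)$
\State \textbf{if} $k\le0$ \textbf{then return} \Fail\label{line:fail}
\If{$(G,k)$ is sparse}
\State With probability $c^{-k}$ \textbf{return} $F_0\cup\Sparse(G,k)$; otherwise \textbf{return} \Fail\label{line:coin}
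\EndIf
\State Choose $v$ as in Reduction~\ref{red:sample} and \textbf{return} $F_0\cup\{v\}\cup\Trial(G-v,k-1)$\label{line:rec}
\end{algorithmic}
\end{algorithm}

\begin{proof}
The algorithm \Trial{} reaches Line~\ref{line:coin} at most once, and the coin there offsets the running time of \Sparse. So its expected running time is polynomial.

Suppose that a solution exists. We show by induction on $k$ that \Trial{} succeeds with probability at least $c^{-k}/2$. Reduction~\ref{red:basic} does not increase $k$, so it suffices to prove this for the updated $k$. Line~\ref{line:fail} does not return, because a nonempty reduced graph contains a cycle. Line~\ref{line:coin} succeeds with probability at least $c^{-k}/2$. At Line~\ref{line:rec} we have $n>k$, so some FVS has size exactly $k$. By Lemma~\ref{lem:sample} and induction, the success probability there is at least $c^{-1}\cdot c^{-(k-1)}/2$.

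Run $\lceil4c^k\rceil$ independent trials. They all fail with probability at most $\exp(-2)<1/4$, and their expected total time is $\Os(c^k)$. Stop when four times this bound has elapsed. By Markov's inequality, this adds at most $1/4$ to the failure probability.
\end{proof}

\section{$\Os(2.6^k)$ Time Algorithm}\label{sec:alg}

The last ingredient is the following lemma, which we prove in Section~\ref{sec:count}.

\begin{lemma}\label{lem:width}
Given a loopless graph $G$, an integer $k$, and an edge order of width $W$, we can solve $(G,k)$ in $\Os(\exp(W))$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=2.6$. By Lemma~\ref{lem:tosparse} we may assume that $G$ is reduced and $\mu<13k/3$. All degrees are at least $3$, so $\mu\ge m-n\ge m/3$, and hence $m<13k$.

We use iterative compression. Let $V=\{v_1,\dots,v_n\}$ and $G_i:=G[\{v_1,\dots,v_i\}]$. If $(G,k)$ has a solution, then so does every $(G_i,k)$. Starting from $F_0=\emptyset$, we compute a solution $F_i$ of $(G_i,k)$ for $i=1,\dots,n$.

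The set $X:=F_{i-1}\cup\{v_i\}$ is a FVS of $G_i$ of size at most $k+1$, and $\mu(G_i)\le\mu(G)$. With probability at least $1/2$, Lemma~\ref{lem:order} therefore gives an edge order of $G_i$ of width at most
\[
0.64(k+1)+0.0725\cdot\tfrac{13}{3}k+O(k^{3/4})\ \le\ 0.955k+O(1),
\]
since $0.64+0.0725\cdot\frac{13}3<0.9542$. As $\ln2.6>0.955$, Lemma~\ref{lem:width} then finds $F_i$ in $\Os(2.6^k)$ time with probability at least $1/2$. We abort any attempt that exceeds this time bound.

Each attempt succeeds with probability at least $1/4$, so $O(\log n)$ attempts reduce the failure probability of step $i$ to $1/(2n)$. With probability at least $1/2$ all $n$ steps succeed, and we output $F_n$.
\end{proof}

\section{Counting Even Subgraphs}\label{sec:count}

For a loopless graph $G$, introduce a variable $z_v$ for each vertex and define
\[
P_G:=\sum_{H\subseteq E\text{ even}}\ \ \prod_{v:\ \deg_H(v)=0}(1+z_v).
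\]
For $F\subseteq V$, the coefficient of $\prod_{v\in F}z_v$ is the number of even sets with no edge at $F$, namely $2^{\mu(G-F)}$. This number is odd exactly when $G-F$ is a forest. Thus
\begin{equation}\label{eq:parity}
P_G\equiv\sum_{F\text{ a FVS of }G}\ \prod_{v\in F}z_v\pmod 2.
\end{equation}

Let $K$ be the field of characteristic $2$ with $2n^2\le|K|<4n^2$; it can be constructed by brute force in polynomial time. To \emph{evaluate} $P_G$ is to compute, for given $x\in K^V$, the polynomial in $K[y]$ obtained by substituting $z_v=x_vy$. Lemma~\ref{lem:width} follows at once from the next two lemmas.

\begin{lemma}\label{lem:search}
The instance $(G,k)$ can be solved with $n$ evaluations of $P_G$ and polynomial additional time.
\end{lemma}

\begin{proof}
To test whether a set $U\subseteq V$ contains a solution, choose $x_v\in K$ uniformly at random for $v\in U$, and set $x_v=0$ elsewhere. Evaluate $P_G$ and add up the coefficients of $y^0,\dots,y^k$. By~\eqref{eq:parity}, the result is the sum of $\prod_{v\in F}x_v$ over all solutions $F\subseteq U$. Accept if it is nonzero. By the Schwartz--Zippel lemma, the test errs with probability at most $n/|K|\le1/(2n)$.

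Start with $U=V$, and remove each vertex $v$ in turn if the test accepts $U\setminus\{v\}$. With probability at least $1/2$ all $n$ tests are correct. In that case, if a solution exists, the final $U$ contains a solution and none of its proper subsets does. So $U$ is a solution.
\end{proof}

\begin{lemma}\label{lem:dp}
Given an edge order $e_1,\dots,e_m$ of width $W$, we can evaluate $P_G$ in $\Os(\exp(W))$ time.
\end{lemma}

\begin{proof}
Let $S_i:=\{e_1,\dots,e_i\}$. At step $i$, call a vertex \emph{open} if at least two of its edges lie outside $S_i$. Call $H\subseteq S_i$ \emph{viable} if $\deg_H(v)$ is even for every $v$ with no edge outside $S_i$. For viable $H$, we define the following.
\begin{itemize}
\item Its \emph{state} records the parity of $\deg_H(v)$ for every $v$ and, for open $v$ only, whether $\deg_H(v)=0$.
\item Its \emph{weight} is the product of $1+z_v$ over all non-open $v$ with $\deg_H(v)=0$.
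\end{itemize}
The table $T_i$ stores, for each state that occurs, the total weight in $K[y]$ of the viable sets with that state. The table $T_0$ has a single entry, coming from $H=\emptyset$. At step $m$ no vertex is open and viable means even, so the single entry of $T_m$ is the required value of $P_G$.

\emph{Table size.} The record of a vertex $v$ takes at most three values: zero, odd, or positive and even. It takes at most two if $\deg_{S_i}(v)=1$, since then $\deg_H(v)\le1$. It takes at most two if $\deg_{E\setminus S_i}(v)=1$, since then only the parity is recorded. It takes just one value if either of these two degrees is $0$. So $T_i$ has at most $\prod_v(1+s_v(S_i))\le\exp(W)$ entries.

\emph{Transition.} Let $e=e_{i+1}$. Every viable $H'\subseteq S_{i+1}$ equals $H$ or $H\cup\{e\}$, where $H=H'\cap S_i$ is viable at step $i$. For each of the two choices, the state of $H$ determines whether $H'$ is viable, and if so it determines the state of $H'$.

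If $H'$ is viable, then every factor $1+z_v$ in the weight of $H$ also appears in the weight of $H'$. Indeed, a factor could only be lost if $v$ is a non-open end of $e$, with $\deg_H(v)=0$ and $e\in H'$. But then $e$ is the last edge at $v$ and $\deg_{H'}(v)=1$, contradicting viability. The new factors come from those ends $v$ of $e$ that have just ceased to be open and have $\deg_{H'}(v)=0$. These too are determined by the state of $H$ and the choice.

So we obtain $T_{i+1}$ by multiplying each entry of $T_i$ by the new factors and adding it to the appropriate entry, once for each viable choice. With the tables stored in search trees, this takes polynomial time per entry.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Polynomial Space}\label{sec:space}

To avoid the tables, we write $P_G$ as a sum over vertex labels and split this sum along a random two-coloring of the blocks, in the manner of~\cite{LN}.

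\begin{lemma}\label{lem:space}
Given a loopless graph $G$ and a FVS $X$, we can evaluate $P_G$ in polynomial space and, with probability at least $1/2$, in time $\Os\big(3^{(27|X|+\mu)/32+O(m^{3/4})}\big)$.
\end{lemma}

\begin{proof}
An isolated vertex $v$ only contributes a factor $1+z_v$, so assume that there are none. Over the integers,
\begin{equation}\label{eq:spin}
2^nP_G=\sum_{\sigma\in\{-1,0,1\}^V}\ \prod_{v:\ \sigma_v=0}2z_v\ \prod_{uv\in E}(1+\sigma_u\sigma_v).
\end{equation}
This is a variant of the classical even-subgraph expansion of the Ising model~\cite{vdW}. To verify it, expand the last product as a sum over $H\subseteq E$. Summing over $\sigma_v$ then gives $2(1+z_v)$ if $\deg_H(v)=0$, gives $0$ if $\deg_H(v)$ is odd, and gives $2$ otherwise.

Write $K=\mathbb F_2[\xi]/(\pi)$, and lift each $x_v$ to a polynomial in $\mathbb Z[\xi]$ with coefficients $0$ and $1$. We compute~\eqref{eq:spin} in $\mathbb Z[\xi,y]$, divide by $2^n$, and reduce modulo $2$ and $\pi$. All intermediate values have polynomial size.

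Apply Lemma~\ref{lem:blocks} with $b=\lceil m^{1/3}\rceil$, and give each block color $1$ or $2$ by a fair coin. Let $A_i$ be the set of vertices in $X\setminus Z$ all of whose edges have color $i$. The edges at $v\in X\setminus Z$ meet at most $a_v+1$ blocks, so
\[
\Pr[v\in A_i]\ge2^{-a_v-1}\ge(5-a_v)/32,
\]
where the last inequality holds for every integer $a_v\ge0$. Recoloring a block $B$ changes $|A_i|$ by at most $2|B|$. By McDiarmid's inequality, with probability at least $1/2$ both $A_1$ and $A_2$ have size at least $(5|X|-\mu)/32-O(m^{3/4})$.

Every vertex outside $X\cup Z$ has all its edges in one block. Hence, once $\sigma$ is fixed on $X\cup Z$, the sum over the remaining labels is a product of one factor per block, each a sum of at most $3^{2b}$ terms. The factors of color $1$ do not involve $A_2$, and those of color $2$ do not involve $A_1$. So for each labeling of $(X\cup Z)\setminus(A_1\cup A_2)$, we can sum over the labels of $A_1$ and of $A_2$ separately and multiply the results. This takes polynomial space and time $\Os(3^{|X|+|Z|-\min\{|A_1|,|A_2|\}+2b})$, which is within the claimed bound.
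\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Take $c=2.84$ in Lemma~\ref{lem:tosparse}. Sparse instances then have $\mu<3.381k$ and $m=O(k)$. Run the iterative compression of Section~\ref{sec:alg}, finding each $F_i$ by Lemma~\ref{lem:search}. The $n$ evaluations of one attempt use Lemma~\ref{lem:space} with the same random coloring. Since $(27+3.381)/32<0.95$ and $3^{0.95}<2.84$, this takes $\Os(2.84^k)$ time and polynomial space.
\end{proof}

\end{document}
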